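\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite-time blowup for defocusing wave systems]{Infinite-time blowup for defocusing energy-supercritical wave systems}
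\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that global smooth solutions of defocusing wave systems $u_{tt}-\Delta u+(\nabla F)(u)=0$ need not scatter. For every $d\geq4$ and every even $p>\frac4{d-3}$, we construct a smooth positive potential $F$, homogeneous of degree $p+2$ outside the unit ball, and a forward-global solution with $H^\infty$ data whose amplitude and critical Sobolev norm grow faster than a prescribed power of $t$. In three dimensions, the same method gives, for every even $p>4$, a defocusing system with a solution that blows up in finite time while its critical Lebesgue norm stays bounded. Both solutions are built from fields that are self-similar under a dilation combined with a Lorentz boost.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of solutions $u:I\times\R^d\to\R^m$ to
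\begin{equation}\label{nlw}
\begin{cases}
\ u_{tt}-\Delta u+(\nabla F)(u)=0\\
\ u(0)=u_0,\ u_t(0)=u_1.
\end{cases}
\end{equation}
The model case is the defocusing power $F(u)=\frac1{p+2}|u|^{p+2}$. Throughout, $p$ is a positive even integer.

When $F$ is homogeneous of degree $p+2$, the equation has the symmetry $u\mapsto\lambda^{2/p}u(\lambda t,\lambda x)$. This preserves the norms of $L^{dp/2}_x$ and $\dot H^{s_c}_x\times\dot H^{s_c-1}_x$, where $s_c:=\frac d2-\frac2p$. The problem is \emph{energy-supercritical} if $s_c>1$. We work with the following potentials, which belong to the class considered by Tao \cite{Tao}.

\begin{definition}[Potential]\label{D:potential}
Fix a smooth $\chi_*:[0,\infty)\to[0,1]$ that vanishes on $[0,\frac12]$ and equals one on $[1,\infty)$. A \emph{$\delta$-potential} is a function
$$
F(u)=\tfrac1{p+2}|u|^{p+2}+\chi_*(|u|)G(u),
$$
where $G\in C^\infty(\R^m\setminus\{0\})$ is homogeneous of degree $p+2$ and $|G(u)|\leq\delta|u|^{p+2}$.
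\end{definition}

Such an $F$ is smooth and is homogeneous outside the unit ball. For small $\delta$, it is comparable to $|u|^{p+2}$ and obeys $u\cdot\nabla F=(p+2+O(\delta))F$. These are the properties that make the energy coercive and give the Morawetz identity its sign.

\begin{definition}[Scattering]
A solution on $[0,\infty)\times\R^d$ \emph{scatters} if it differs from a free wave by $o(1)$ in $\dot H^{s_c}_x\times\dot H^{s_c-1}_x$ as $t\to\infty$.
\end{definition}

The principal result of the paper is this.

\begin{theorem}[Infinite-time blowup]\label{T:main}
Let $d\geq4$, let $p$ be even with $s_c>\frac32$, and let $\gamma,\delta>0$. There exist $m\geq1$, a $\delta$-potential $F$ on $\R^m$, and a smooth solution $u:[0,\infty)\times\R^d\to\R^m$ to \eqref{nlw} such that
\begin{equation}\label{E:decay}
|\partial_{t,x}^\alpha u(t,x)|\lesssim_\alpha\langle x\rangle^{1-d-|\alpha|}\quad\text{for all $\alpha$, locally uniformly in $t$,}
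\end{equation}
and, for all large $t$,
\begin{equation}\label{E:growth}
\|u(t)\|_{L^\infty_x}\gtrsim t^\gamma\qtq{and}\|u(t)\|_{\dot H^{s_c}_x}\gtrsim t^\gamma.
\end{equation}
Moreover, $u\notin L^{(d+1)p/2}_{t,x}([0,\infty)\times\R^d)$.
\end{theorem}

The hypothesis holds for even $p\geq6$ when $d=4$, for even $p\geq4$ when $d=5$, and for all even $p$ when $d\geq6$. By \eqref{E:decay}, the solution lies in every $H^s$ at every time.

\begin{corollary}[Failure to scatter]
For $d$ and $p$ as above, there is a defocusing system \eqref{nlw} with a forward-global solution that has data in $\bigcap_sH^s\times H^s$ and does not scatter.
\end{corollary}

The construction also has a consequence in three dimensions.

\begin{theorem}[Blowup with bounded Lebesgue norm]\label{T:ESS}
Let $d=3$, let $p>4$ be even, let $1\leq r<2p-2$, and let $\delta>0$. There exist $m\geq1$, a $\delta$-potential $F$ on $\R^m$, and a smooth solution $u:[0,1)\times\R^3\to\R^m$ to \eqref{nlw}, up to a constant rescaling of spacetime, with compactly supported data and
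$$
\lim_{t\to1}\|u(t)\|_{L^\infty_x}=\infty,\qquad\sup_{0\leq t<1}\|u(t)\|_{L^r_x}<\infty.
$$
In particular, one may take the critical exponent $r=\frac{3p}2$.
\end{theorem}

Here the rescaling serves only to call the finite blowup time $1$.

We now place these results in context. Bourgain \cite{Bourgain} asked about the global behaviour of smooth solutions to defocusing supercritical equations. For the scalar equation in three dimensions, Kenig and Merle \cite{KM} (radial data) and Killip and Visan \cite{KV} (general data, even $p$) proved that solutions with bounded critical Sobolev norm are global and scatter; see \cite{Bulut} for higher dimensions. These theorems leave two ways for a solution to misbehave. It may blow up in finite time, or it may be global with unbounded critical norm. Both alternatives appear explicitly in \cite{KV} and in the trichotomy of Duyckaerts and Roy \cite{DR}.

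The first alternative is known to occur. Tao \cite{Tao} realized it for systems with a constructed potential. Following the work of Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS} on the Schr\"odinger equation, it was realized for complex-valued solutions in \cite{SWZ1,BC}. Real-valued examples were found very recently by Cadiot, Ionescu, and Palasek \cite{CIP} and by Shao, Wei, and Zhang \cite{SWZ2}, for certain powers in dimensions $d\geq6$ and $d\geq4$, respectively.

To our knowledge, the second alternative has not previously been realized for any defocusing energy-supercritical wave equation or system. The global non-scattering solutions of Donninger and Krieger \cite{DK} rest on the ground state of a focusing equation. The large global solutions of Krieger and Schlag \cite{KS} have infinite critical norm from the start. A defocusing equation has no solitons, and its potential energy decays. Theorem~\ref{T:main} shows that a smooth solution can nonetheless concentrate forever without becoming singular.

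Theorem~\ref{T:ESS} should be compared with the theorem of Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}, by which the critical Lebesgue norm controls the regularity of Navier--Stokes flows. The analogous strengthening of \cite{KV} is false for defocusing wave systems.

We stress the limits of these results. As in \cite{Tao}, the potential is constructed and $m$ is large. We do not decide whether the scalar pure power equation has such solutions; we show that they cannot be excluded by an argument that applies to all defocusing systems. We also leave open whether infinite-time blowup occurs when $s_c\leq\frac32$ (in particular when $d=3$) or from compactly supported data.

\subsection{Outline of the proof}

The solution in Theorem~\ref{T:main} is a sequence of wave packets that follow a single light ray. For large parameters $\lambda$ and $\mu$, the $n$th packet has amplitude $\lambda^{2n/p}$, width $\lambda^{-n}$, and thickness $(\lambda^2\mu)^{-n}$. It lives at times $t\sim\mu^n$. Each packet is the image of its predecessor under a dilation and a Lorentz boost, so all are equally nonlinear. The time dilation caused by the boosts stretches the cascade over an infinite time. The $n$th packet has energy $(\lambda^{3-2s_c}\mu)^n$, and this is the origin of the condition $s_c>\frac32$.

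A conformal inversion brings the far end of the light ray to the origin. Both theorems then reduce to constructing a field $v$ that is self-similar under an anisotropic contraction and obeys
\begin{equation}\label{E:outline}
\Box v=\eps|t+x_d|^\kappa|v|^pv+S,\qquad S\cdot v=0,\qquad S\cdot dv=0.
\end{equation}
Here $\Box=-\partial_t^2+\Delta$ and $\kappa\geq0$ is an integer. If $v/|v|$ determines the position modulo the contraction, then the two constraints allow us to write the force $S$ as the gradient of a homogeneous potential. This idea of choosing the potential last is due to Tao \cite{Tao}; we carry it out in Section~\ref{S:potential}.

The construction in \cite{Tao} uses a spherically symmetric stress-energy tensor, which the boosts rule out. It also takes place in a backward light cone, whereas we must control the solution everywhere else too. The linear estimate that provides this control is proved in Section~\ref{S:notation}. It uses different Sobolev orders in different regions, in the spirit of \cite{Vasy}.

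The constraint $S\cdot dv=0$ expresses the local conservation of energy and momentum. In Section~\ref{S:dust} we solve it for null dust: each generation of beams is aimed at a small region, where it pays for the creation of the next generation. In Section~\ref{S:optics} we replace dust by oscillating waves, using geometric optics \cite{Lax}. The correspondence between oscillation and null dust is familiar from general relativity \cite{Burnett,HL,Touati}. In Section~\ref{S:self} a fixed-point argument removes the remaining error and yields \eqref{E:outline} exactly. Sections~\ref{S:infinite} and~\ref{S:finite} localize $v$ and prove the two theorems.

\section{Notation and useful lemmas}\label{S:notation}

Put $a=\frac2p$ and $\nu=\frac{d-1}2$. We write points of $\R^{1+d}$ as $z=(U,V,y)$, where
$$
U=t-x_d,\qquad V=t+x_d,\qquad y=(x_1,\dots,x_{d-1}).
$$
The metric is $-dU\,dV+|dy|^2$. The causal future and past of a set $K$ are $J^\pm(K)$, and $K$ is a \emph{past set} if $J^-(K)\subseteq K$. We identify $\mathbb C$ with $\R^2$ and write $U_-=\max(-U,0)$.

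Let $E$ be the retarded solution operator for $\Box$. The values of $Ef$ on an open past set depend only on the values of $f$ there. For $l\geq1$, the energy estimate shows that $E$ maps compactly supported elements of $H^{l-1}(\R^{1+d})$ into $H^l_{\rm loc}(\R^{1+d})$. For open $O$, we let $H^l(O)$ be the space of restrictions of $H^l(\R^{1+d})$ functions, with the quotient norm.

Given $\lambda,\mu\geq100$, set $\theta=(\lambda\mu)^{-1}$, define $\beta>1$ by $\mu^\beta=\lambda^2\mu$, and let
$$
g(U,V,y)=\bigl(\tfrac U{\lambda^2\mu},\tfrac V\mu,\theta y\bigr).
$$
This is a Lorentz boost followed by dilation by $\theta$. We treat two choices of parameters simultaneously.

\smallskip\noindent\textbf{Case I} (for Theorem~\ref{T:main}). Here $s_c>\frac32$, $\mu=100$, $\lambda$ is large, and
$$
\kappa=\nu p-2,\qquad\Lambda=\lambda^a\mu^\nu,\qquad\cH=\{V<0\}.
$$
\textbf{Case II} (for Theorem~\ref{T:ESS}). Here $d=3$ and $0<b<1-2a$ is fixed. We take $\lambda=\theta^{-b}$ and $\mu=\theta^{b-1}$ with $\theta$ small, and
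$$
\kappa=0,\qquad\Lambda=\theta^{-a},\qquad\cH=\{V<U_-^{1/\beta}\}.
$$
In both cases $\kappa$ is a non-negative integer and $\Lambda^p=\theta^{-2}\mu^\kappa$. Except in Lemma~\ref{L:balance}, implicit constants may depend on $\lambda$ and $\mu$.

Define
$$
\Omega_*=\{U<100V_-^\beta\},\qquad\Omega=\Omega_*\cap\cH,\qquad\Omega_0=\Omega_*\cap\{V<0\}\subseteq\Omega.
$$
These sets and $\cH$ are open $g$-invariant past sets. Writing $L=\{U\geq0,\,V=0,\,y=0\}$, we have
\begin{equation}\label{E:geometry}
J^-(0)\setminus\{0\}\subseteq\Omega_*,\qquad J^+(0)\cap\overline\cH=L,\qquad L\cap\overline\Omega=\{0\}.
\end{equation}

We distinguish \emph{fields} $v$ from \emph{forces} $f$, both vector-valued. The \emph{defect} of a force and a field is
$$
\df(f,v)=(f\cdot v,\ f\cdot dv),
$$
a pair consisting of a function and a one-form. In matrix notation, $\df(f,v)=f\,\cJ v$, where $\cJ v=(v,dv)$ has $d+2$ columns. We let $g$ act on fields, forces, and defects by
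$$
\cT v=\Lambda\,v\circ g^{-1},\qquad\cT f=\Lambda\theta^{-2}f\circ g^{-1},\qquad\cT e=\Lambda^2\theta^{-2}(g^{-1})^*e.
$$
Then $\cT$ commutes with $\Box$, $E$, $\df$, and the nonlinearity
$$
\cN(v)=|V|^\kappa|v|^pv.
$$
An object fixed by $\cT^n$ is called \emph{$n$-periodic}, and $\Per_n=\sum_{j\in\Z}\cT^{nj}$.

Let $B=\{|U|,|V|,|y|<1\}$ and $D=B\setminus g^2\overline B$. Fix $\varphi\in C_c^\infty(D)$ so that the functions $\varphi_n=\varphi\circ g^{-n}$ sum to one away from the origin. Let $\varrho=\Lambda^n$ on $g^nB\setminus g^{n+1}B$. Put $s=d+3$ and fix an integer $k\geq s$ with $\mu^k\geq\theta^{-(d+1)/2}$. For integers $l\geq k$, define
$$
\|v\|_{X^l}=\sup_{n\in\Z}\|\cT^{-n}v\|_{H^l(D\cap\Omega)},\qquad\|f\|_{Y^l}=\sup_{n\in\Z}\|\cT^{-n}f\|_{H^{l-1}(D\cap\Omega)}.
$$
The second norm is also used for defects. The norm of a vector is the largest of the norms of its components.

We also need spaces $X^+$ and $Y^+$ of functions on all of $\cH$. In Case I, their norms are
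$$
\|v\|_{X^k}+\sup_n\|\cT^{-n}v\|_{H^s(D\cap\cH)}\qtq{and}\|f\|_{Y^k}+\sup_n\|\cT^{-n}f\|_{H^{s-1}(D\cap\cH)}.
$$
In Case II, we replace both $H^s(D\cap\cH)$ and $H^{s-1}(D\cap\cH)$ by $C(\overline{D\cap\cH})$. Fields in $X^+$ are continuous on $\overline\cH\setminus\{0\}$ and are $O(\varrho)$. The map $\cN$ is Lipschitz on bounded sets, both from $X^l$ to $Y^{l+1}$ and from $X^+$ to $Y^+$.

\begin{proposition}[Linear estimates]\label{P:linear}
For $l\geq k$ and $n,n'\in\Z$,
\begin{equation}\label{E:offdiag}
\|\cT^{-n}E(\varphi_{n'}f)\|_{H^l(D\cap\Omega)}\lesssim_l\Lambda^{-|n-n'|}\|f\|_{Y^l}.
\end{equation}
The operator $\cE f=\sum_nE(\varphi_nf)$ is bounded from $Y^l$ to $X^l$ and from $Y^+$ to $X^+$. In Case II, we also have
\begin{equation}\label{E:pointwise}
E(\varrho^{p+1})\lesssim\varrho\quad\text{on }\R^{1+3}\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ have norm one and put $w=E(\varphi f)$. By covariance, it suffices to show that the norm of $\cT^jw$ on $D$ decays geometrically in $|j|$, at rate $\Lambda^{-|j|}$ for \eqref{E:offdiag}. Bounded $j$ are covered by the energy estimate.

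Consider first $\cT^{-j}w=\Lambda^{-j}w\circ g^j$ with $j$ large. As $\|g\|=\mu^{-1}$ and $\det g=\theta^{d+1}$, every $W\in H^l(\R^{1+d})$ obeys
$$
\|W\circ g^j\|_{H^l(B)}\lesssim\|W\|_{L^\infty}+\mu^{-jl}\theta^{-j(d+1)/2}\|\nabla^lW\|_{L^2}\lesssim\|W\|_{H^l}.
$$
This gives the bound $\Lambda^{-j}$ on $D\cap\Omega$. By \eqref{E:geometry}, the origin has a neighbourhood $O$ with $J^-(O)\cap\supp\varphi\subseteq\Omega_*$. Thus $w\in H^k(O\cap\cH)$ when $f\in Y^+$, and the same bound holds on $D\cap\cH$.

Next consider $\cT^jw$ with $j$ large. It is supported in $J^+(g^j\overline B)$. By \eqref{E:geometry} and compactness, its support in $\overline D\cap\overline\cH$ lies in a small neighbourhood of $L\cap\overline D$. In particular, it vanishes on $D\cap\Omega$, which completes \eqref{E:offdiag}. It remains to estimate $\cT^jw$ near $L$.

In Case II, the operator $-E$ is positive and $|E1_B(z)|\lesssim\langle z\rangle^{-1}$ by Kirchhoff's formula. Hence for any bounded $f$ and $j\geq0$, we have $|\cT^{-j}w|\lesssim\Lambda^{-j}$ and $|\cT^jw|\lesssim(\Lambda/\mu)^j=\theta^{(1-a-b)j}$ on all of $D$. This completes Case II and proves \eqref{E:pointwise}, which is understood in absolute value.

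In Case I, extend $\varphi f$ to an $H^{s-1}$ function supported in $B$. The map
$$
\iota'(U,V,y)=\bigl(-\tfrac1U,\ V-\tfrac{|y|^2}U,\ \tfrac yU\bigr)
$$
takes $\{U>0\}$ onto $\{U<0\}$, preserves the time orientation, and pulls the metric back to $U^{-2}$ times itself. By conformal covariance,
$$
w(U,V,y)=(U+2)^{-\nu}\,\tilde w\bigl(\iota'(U+2,V,y)\bigr)\qtq{for}U>-2,
$$
where $\tilde w\in H^s_{\rm loc}(\R^{1+d})$ is the retarded solution with the transformed, compactly supported, source. Now $\iota'g^{-1}=\tilde g\iota'$, where $\tilde g(U,V,y)=(\frac U{\lambda^2\mu},\mu V,\frac y\lambda)$. Writing $U_j=U+2(\lambda^2\mu)^{-j}$, we get
$$
\cT^jw(U,V,y)=\Lambda^j(\lambda^2\mu)^{-j\nu}U_j^{-\nu}\,\tilde w\bigl(\tilde g^j\iota'(U_j,V,y)\bigr).
$$
Near $L\cap\overline D$ we have $U\sim1$, so the maps $(U,V,y)\mapsto\iota'(U_j,V,y)$ are diffeomorphisms with uniform bounds. When also $V<0$, the argument of $\tilde w$ has bounded first and third entries and negative second entry. As $\tilde w$ vanishes where the second entry is very negative, we may multiply $\tilde w$ by a fixed compactly supported cutoff. Since $\|\tilde g\|=\mu$ and $\det\tilde g=\lambda^{-d-1}$, we conclude that
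$$
\|\cT^jw\|_{H^s(D\cap\cH)}\lesssim\bigl[\Lambda(\lambda^2\mu)^{-\nu}\mu^s\lambda^{\frac{d+1}2}\bigr]^j=\bigl[\lambda^{\frac32-s_c}\mu^s\bigr]^j.
$$
This is summable for large $\lambda$ because $s_c>\frac32$.
\end{proof}

Note that $\Box\cE f=f$. If $f$ is smooth and $\supp f\cap\overline\cH$ is a compact set not containing the origin, then $\Per_nf\in Y^+$ and $\cE\Per_nf=\Per_nEf$ on $\cH$.

\section{A self-similar cascade of null dust}\label{S:dust}

In this section we show that beams of null dust can supply any periodic demand for energy and momentum.

A constant null vector $\ell$ is \emph{admissible} if $\ell U>0$ and $\ell V>0$. Its metric dual is $\ell^\flat$. The \emph{shadow} of a compact set $K$ is $K+[0,\infty)\ell$; it meets $\overline\cH$ in a compact set.

\begin{definition}[Beam]
A \emph{beam} is a pair $(\ell,A)$, where $\ell$ is admissible, $A\in C^\infty(\R^{1+d};\R)$ vanishes when $V$ is very negative, $\ell A\in C_c^\infty(\Omega_0)$, and the shadow of $\supp(\ell A)$ does not contain the origin. We call $\supp(\ell A)$ the \emph{source} of the beam and the one-form $\ell(A^2)\,\ell^\flat$ its \emph{current}.
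\end{definition}

The amplitude $A$ is supported in the shadow of the source. Let $\cC$ be the set of finite sums of currents. It is a convex cone. It is also invariant under $\cT^{\pm1}$, acting on one-forms as on defects.

\begin{proposition}[Beams supply any current]\label{P:dust}
For every $q\geq1$ and every one-form $J\in C_c^\infty(\Omega_0)$, there exists $J'\in\cC$ with $\Per_qJ'=\Per_qJ$.
\end{proposition}

We begin with two lemmas. The first allows us to draw on an existing beam.

\begin{lemma}[Tapping a beam]\label{L:tap}
Let $(\ell,A)$ be a beam with $A=1$ on the shadow of a compact set $K\subset\Omega_0$. Let $h$ be a smooth function supported in $K$ with $\int_\R|h(z+\sigma\ell)|\,d\sigma\leq\frac12$ for all $z$. Then $[\ell(A^2)+h]\,\ell^\flat$ is the current of a beam.
\end{lemma}

\begin{proof}
Let $I(z)=\int_{-\infty}^0h(z+\sigma\ell)\,d\sigma$ and $A'=A\sqrt{1+I}$. As $A=1$ on $\supp I$, we have $(A')^2=A^2+I$. The shadow of $K$ misses the origin because $A(0)=0$. Thus $(\ell,A')$ is the required beam.
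\end{proof}

The second lemma is where supercriticality enters. Let
$$
K=\{-2\leq V\leq-1,\ |U|\leq20,\ |y|\leq20\}\subset\Omega_0.
$$

\begin{lemma}[Each generation pays for the next]\label{L:balance}
There is a one-form $J_0\in C_c^\infty(\Omega_0)$ such that $J_0-\cT J_0+J\in\cC$ for every smooth one-form $J$ that is supported in $gK$ and has sufficiently small supremum.
\end{lemma}

\begin{proof}
In this proof, implicit constants are independent of $\lambda$ and $\mu$. For $\zeta\in\R^{d-1}\setminus\{0\}$, the vector
$$
\ell_\zeta=\partial_U+|\zeta|^2\partial_V+\zeta\cdot\nabla_y
$$
is admissible and annihilates $V-|\zeta|^2U$ and $y-\zeta U$. Choose $\zeta_0,\dots,\zeta_d$ with $2<|\zeta_i|<3$ and with $\ell_{\zeta_0},\dots,\ell_{\zeta_d}$ linearly independent. The vector $\ell_{\zeta+\xi}$ is the image of $\ell_\zeta$ under an invertible linear map depending only on $\xi$. Hence $\{\ell_{\zeta_i+\xi}\}_i$ is a basis, uniformly for $|\xi|\leq1$. Let
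$$
\Xi=\{\xi\in\theta\Z^{d-1}:|\xi|\leq1\},\qtq{so that}\#\Xi\sim\theta^{1-d}.
$$

Fix smooth cutoffs as follows: $\chi_0$ vanishes on $(-\infty,-2]$ and equals one on $[-1,\infty)$; $\chi_1$ equals one on $[-\frac52,-\frac34]$ and is supported in $[-3,-\frac12]$; and $\chi_2$ equals one on $[0,21]$ and vanishes on $[22,\infty)$. For $\zeta=\zeta_i+\xi$ with $\xi\in\Xi$, put
$$
A_\zeta=\chi_0(V)\,\chi_1\bigl(\mu(V-|\zeta|^2U)\bigr)\,\chi_2\bigl(\theta^{-1}|y-\zeta U|\bigr).
$$
On $gK$ we have $-2\leq\mu V\leq-1$, $|U|\leq20(\lambda^2\mu)^{-1}$, and $|y|\leq20\theta$. As $1\leq|\zeta|\leq4$, it follows that $A_\zeta=1$ on $gK$ and on its shadow. On $\supp(\ell_\zeta A_\zeta)$ we have
\begin{equation}\label{E:source}
-2\leq V\leq-1,\quad-2\leq U\leq-\tfrac1{32},\quad|\zeta-y/U|\lesssim\theta,\quad\bigl|UV-|y|^2\bigr|\lesssim\mu^{-1}.
\end{equation}
This set lies in $K$. Its shadow misses the origin because $0\notin\supp\chi_1$. Thus $(\ell_\zeta,A_\zeta)$ is a beam.

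Let $J_0$ be the sum of the currents of these $(d+1)\#\Xi$ beams. By the third bound in \eqref{E:source}, only $O(1)$ of them are non-zero at any point, so $|J_0|\lesssim1$.

We next bound the integrals of $\cT J_0$ along the beams. For $1\leq|\zeta|\leq4$ and large $\lambda$,
$$
\ell_{\zeta/\lambda}(UV-|y|^2)=V+O(\lambda^{-1})\leq-\tfrac12\quad\text{on the convex set }K.
$$
By the last bound in \eqref{E:source}, a line with velocity $\ell_{\zeta/\lambda}$ therefore spends time $O(\mu^{-1})$ in $\supp J_0$. Since $g^{-1}\ell_\zeta=\lambda^2\mu\,\ell_{\zeta/\lambda}$ and $\|g^{-1}\|=\lambda^2\mu$,
$$
\frac1{\#\Xi}\int_\R|\cT J_0(z+\sigma\ell_\zeta)|\,d\sigma\lesssim\Lambda^2\theta^{d-3}\mu^{-1}=
\begin{cases}\lambda^{3-2s_c}\mu&\text{in Case I,}\\ \theta^{1-2a-b}&\text{in Case II.}\end{cases}
$$
In both cases the right-hand side can be made as small as we wish.

For each $\xi\in\Xi$, expand $(J-\cT J_0)/\#\Xi$ in the basis $\{\ell^\flat_{\zeta_i+\xi}\}_i$. The coefficients are supported in $gK$ and satisfy the hypothesis of Lemma~\ref{L:tap}. Applying that lemma to each beam and summing proves the claim.
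\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dust}]
The one-forms $J$ for which the conclusion holds make up a convex cone $\cC_q\supseteq\cC$, invariant under $\cT^{\pm1}$. Let $\cO$ be the union of the open sets $O\subseteq\Omega_0$ with $C_c^\infty(O)\subseteq\cC_q$. This set is $g$-invariant, and $C_c^\infty(\cO)\subseteq\cC_q$ by a partition of unity. We must show that $\cO=\Omega_0$.

For small $J$ supported in $gK$, Lemma~\ref{L:balance} gives
$$
J+J_0-\cT^qJ_0=J+\sum_{j=0}^{q-1}\cT^j(J_0-\cT J_0)\in\cC.
$$
The left-hand side has the same periodization as $J$. As $\cC_q$ is a cone, $\cO$ contains the interior of $gK$.

Now suppose that $z\in\cO$, that $z'\in\Omega_0$, and that $z'-z$ is admissible. We claim that $z'\in\cO$. Choose $d+1$ independent null directions close to $z'-z$ such that the corresponding lines through $z'$ miss the origin. Along each line, take a thin beam with source in $\cO$ and with $A=1$ on the shadow of a neighbourhood of $z'$. Let $J_1$ be their total current. By Lemma~\ref{L:tap}, $J_1+J\in\cC$ for all small $J$ supported near $z'$. Also $-J_1\in C_c^\infty(\cO)\subseteq\cC_q$. Adding these gives $J\in\cC_q$, which proves the claim.

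Finally, choose $z$ in the interior of both $gK$ and $J^-(0)$, and let $z'\in\Omega_0$. Since $g^nz'\to0$, the vector $z'-g^{-n}z$ is future timelike for large $n$. It is therefore a sum of two admissible vectors. The intermediate point lies in the past set $\Omega_0$, so two applications of the claim give $z'\in\cO$.
\end{proof}

\section{High-frequency waves}\label{S:optics}

In this section we convert beams into waves. We then use these waves to build fields that can serve as coordinates.

\begin{lemma}[Geometric optics]\label{L:optics}
Let $(\ell,A)$ be a beam, let $\phi$ be linear with $d\phi=\ell^\flat$, and put $f_N=2i(\ell A)e^{iN\phi}$. There are functions $A_N$, supported in the shadow of the source and converging to $A$ in $C^\infty_{\rm loc}$ as $N\to\infty$, such that $W_N=N^{-1}A_Ne^{iN\phi}$ obeys
\begin{equation}\label{E:optics}
\|Ef_N-W_N\|_{H^k(O)}+\|\cE\Per_nf_N-\Per_nW_N\|_{X^+}\lesssim N^{-2k}
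\end{equation}
for each bounded open $O$ and each $n\geq1$. Moreover,
\begin{equation}\label{E:beamdefect}
\df(f_N,W_N)\to\bigl(0,\ \ell(A^2)\ell^\flat\bigr)\quad\text{in }C_c^\infty(\Omega_0).
\end{equation}
\end{lemma}

\begin{proof}
Set $A^{(0)}=A$ and $A^{(j+1)}(z)=\frac i2\int_{-\infty}^0\Box A^{(j)}(z+\sigma\ell)\,d\sigma$, and let $A_N=\sum_{j=0}^{3k}N^{-j}A^{(j)}$. Then
$$
\Box W_N=f_N+N^{-3k-1}e^{iN\phi}\,\Box A^{(3k)}.
$$
As $W_N=E\Box W_N$, the bound \eqref{E:optics} follows from the energy estimate and Proposition~\ref{P:linear}. The oscillating factors cancel in $\operatorname{Re}(\bar f_NW_N)$ and $\operatorname{Re}(\bar f_N\,dW_N)$, which gives \eqref{E:beamdefect}.
\end{proof}

For $n\geq1$, let $M_n$ be the quotient of $\overline\cH\setminus\{0\}$ by $g^n$. This is a compact space.

\begin{lemma}[Coordinate fields]\label{L:coordinates}
{\rm(i)} For each $z\in\overline\Omega\setminus\{0\}$, there is $f\in C_c^\infty(\Omega_0\cap\{V<V(z)\};\R^{d+2})$ such that the matrix $\cJ Ef(z)$ is invertible.

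{\rm(ii)} For each $n\geq1$, there is a vector-valued $f\in C_c^\infty(\Omega_0)$ such that $R=\cE\Per_nf$ has the following properties. It does not vanish on $\overline\cH\setminus\{0\}$. The map $R/|R|$ is an immersion on $\Omega$. If $R/|R|$ takes the same value at $z\in\overline\Omega\setminus\{0\}$ and $z'\in\overline\cH\setminus\{0\}$, then $z=z'$ in $M_n$.
\end{lemma}

\begin{proof}
Let $z,z'\in\overline\cH\setminus\{0\}$. For all but countably many admissible directions $\ell$, the line $z+\R\ell$ misses the origin and meets the $g$-orbits of $z$ and $z'$ only at $z$. These orbits accumulate only at the origin. Hence there is a thin beam along this line, with $A(z)=1$ and source far in the past, whose shadow contains no other point of the two orbits. By \eqref{E:optics}, both $w_N=Ef_N$ and $w_N=\cE\Per_nf_N$ satisfy
\begin{equation}\label{E:jets}
Ne^{-iN\phi(z)}w_N(z)\to1\qtq{and, if $z\in\overline\Omega$,}e^{-iN\phi(z)}dw_N(z)\to i\ell^\flat.
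\end{equation}
Moreover, $Nw_N(z')\to0$ if $z'\neq z$ in $M_n$.

Let $z\in\overline\Omega\setminus\{0\}$, and suppose that a real functional $w\mapsto cw(z)+\xi w(z)$, with $\xi$ a tangent vector, annihilates all these waves. By \eqref{E:jets}, $\ell^\flat(\xi)=0$ for a dense set of null directions. Thus $\xi=0$, and then $c=0$. So the $1$-jets at $z$ of their real and imaginary parts span $\R^{d+2}$. This proves (i), as well as its analogue for periodic waves.

For (ii), note that $\Per_nEf$ converges in $C^\infty_{\rm loc}$ outside $J^+(0)$, and so in a full neighbourhood of $\overline\Omega\setminus\{0\}$. By compactness, finitely many periodic waves form a field $R$ that does not vanish on $\overline\cH\setminus\{0\}$ and for which $\cJ R$ has rank $d+2$ on $\overline\Omega\setminus\{0\}$. Then $R/|R|$ is an immersion, and so is locally injective, near that set. This treats pairs $(z,z')$ near the diagonal of $M_n\times M_n$.

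The remaining pairs form a compact set. For each of them, we have found two periodic waves whose values at $z$ and $z'$ form an invertible $2\times2$ matrix. Appending finitely many such waves to $R$ completes the proof.
\end{proof}

The properties in (ii) survive multiplying $R$ by a positive constant. They also survive appending further components of the form $\cE\Per_nf$.

\section{The self-similar solution}\label{S:self}

We are now ready to solve \eqref{E:outline}.

\begin{proposition}[Exact solution]\label{P:self}
There are integers $m,Q\geq1$ and a compact set $K_*\subset\Omega_0$ with the following property. For all small $\eps>0$, there exist a $Q$-periodic field $v:\cH\to\R^m$ and a smooth $Q$-periodic force $S$, supported in $\bigcup_ng^{Qn}K_*$, such that
\begin{equation}\label{E:self}
\Box v=\eps\cN(v)+S\qtq{and}\df(S,v)=0.
\end{equation}
The norms $\|v\|_{X^+}$ and $\|S\|_{Y^+}$ are bounded uniformly in $\eps$, and $v\in X^l$ for all $l\geq k$. As $\eps\to0$, one block of components of $v$ converges in $X^+$ to a field $R$ as in Lemma~\ref{L:coordinates}{\rm(ii)} with $n=Q$.

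Given $b_0\in C_c^\infty(\Omega_0)$, we may arrange that one component of $R$ is a positive multiple of the field $\Per_1b_0$.
\end{proposition}

\begin{proof}
The field has three blocks, $v=(P,Z,R)$. The block $P$ absorbs small defects, $Z$ cancels most of the defect incurred in creating $P$, and $R$ records position.

\smallskip\noindent\emph{Step 1: The block $P$.} By Lemma~\ref{L:coordinates}(i) and compactness, there are finitely many $f_c\in C_c^\infty(\Omega_0;\R^{d+2})$ and $\chi_c\in C_c^\infty(\R^{1+d}\setminus\{0\})$ such that $\cJ Ef_c$ is invertible on $\supp\chi_c$,
\begin{equation}\label{E:order}
\max_{\supp f_c}V<\min_{\supp\chi_c}V,\qtq{and}\sum_c\sum_{n\in\Z}\chi_c\circ g^{-n}=1\text{ on }\Omega.
\end{equation}
Let $q$ be a large integer. The block $P$ consists of $\R^{d+2}$-valued pieces $P_{c,j}$, where $j\in\Z/q\Z$. Define
$$
S^0_{c,j}=\sum_{n\equiv j}\cT^nf_c,\qquad P^0_{c,j}=\cE S^0_{c,j},\qquad\chi_{c,j}=\sum_{n\equiv j}\chi_c\circ g^{-n}.
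$$
Write $S^0_P=(S^0_{c,j})$. For a force $\tau=(\tau_{c,j})$, write $\chi\tau=(\chi_{c,j}\tau_{c,j})$.

Below, $C_0\geq1$ is a constant independent of $q$. We have
\begin{equation}\label{E:feedback}
\|\cE(\chi\tau)\|_{X^k}\leq C_0\|\tau\|_{Y^k},\qquad\bigl\|\df\bigl(S^0_P,\cE(\chi\tau)\bigr)\bigr\|_{Y^k}\leq C_0\Lambda^{-q}\|\tau\|_{Y^k}.
\end{equation}
To see the second bound, consider $\cE(\chi_{c,j}\tau_{c,j})$ on $g^n\supp f_c$, where $n\equiv j$. The contribution of $\chi_c\circ g^{-n}$ vanishes by \eqref{E:order}, because $V$ is non-decreasing along causal curves. The other contributions sum to $O(\Lambda^{-q})\|\tau\|_{Y^k}$ by \eqref{E:offdiag}. Lastly, the number of forces $S^0_{c,j}$ that are non-zero on any one set $g^nD$ is bounded independently of $q$.

Choose smooth compactly supported matrix functions $\Psi_c(z,\mathsf M)$, vanishing for $z$ near the origin, that equal $\mathsf M^{-1}$ when $z\in\supp\chi_c$ and $\mathsf M$ is close to $\cJ Ef_c(z)$. For a defect $e$, define the force $\Gamma(e,P)$ by
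$$
\Gamma(e,P)_{c,j}=-\sum_{n\equiv j}\cT^n\Bigl[(\cT^{-n}e)\,\Psi_c\bigl(\,\cdot\,,\cJ\cT^{-n}P_{c,j}\bigr)\Bigr].
$$
This is linear in $e$. For $\|P-P^0\|_{X^k}\leq1$, the usual product and composition estimates give, after enlarging $C_0$,
\begin{equation}\label{E:Gamma}
\|\Gamma(e,P)\|_{Y^k}+\|D_P\Gamma(e,P)\|_{X^k\to Y^k}\leq C_0\|e\|_{Y^k}.
\end{equation}
For $n\equiv j$, the $C^1$ norm of $\cT^{-n}P_{c,j}-Ef_c$ on $\Omega\cap\supp\chi_c$ is $O(\Lambda^{-q}+\|P-P^0\|_{X^k})$. When this is small, \eqref{E:order} yields
\begin{equation}\label{E:cancel}
\df\bigl(\chi\Gamma(e,P),P\bigr)=-e.
\end{equation}
Fix $q$ and $\eta>0$ so that $C_0^2\Lambda^{-q}\leq\frac18$, $C_0\eta\leq\frac18$, and \eqref{E:cancel} holds whenever $\|P-P^0\|_{X^k}\leq2C_0\eta$.

\smallskip\noindent\emph{Step 2: The blocks $Z$ and $R$.} We may write $\df(S^0_P,P^0)=\Per_q(e_0,J)$ with a function $e_0$ and a one-form $J$ in $C_c^\infty(\Omega_0)$.

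To cancel $e_0$, we use spirals in the manner of Nash \cite{Nash}. Take $\chi'\in C_c^\infty(\Omega_0)$ equal to one on $\supp e_0$ and put $B_\pm=\frac12(\chi'\pm e_0)$, so that $B_+^2-B_-^2=e_0$. Let
$$
W^+_N=N^{-1}B_+e^{iNx_1},\qquad W^-_N=N^{-1}B_-e^{iNt}.
$$
Direct computation shows that $\df(\Box W^\pm_N,W^\pm_N)$ converges in $C_c^\infty(\Omega_0)$ to a limit of the form $(\mp B_\pm^2,J_\pm)$. By Proposition~\ref{P:dust}, there are finitely many beams whose total current $J'$ obeys
$$
\Per_q(J+J_++J_-+J')=0.
$$

We now have a finite list of pairs $(f,W)$: the two pairs $(\Box W_N^\pm,W_N^\pm)$, and a pair $(f_N,W_N)$ from Lemma~\ref{L:optics} for each beam. Their supports in $\overline\cH$ lie in a compact set that is independent of $N$ and misses the origin. Fix a multiple $Q$ of $q$ such that this set is disjoint from its images under $g^{Qn}$ for $n\neq0$.

For each pair and each $0\leq j<Q/q$, give $Z$ one complex component, with force $\Per_Q\cT^{qj}f$. Call the resulting force $S^0_Z$. It is $O(N^k)$ in $Y^k$. By \eqref{E:optics}, \eqref{E:beamdefect}, and the choice of $Q$,
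$$
\df(S^0_Z,\cE S^0_Z)=\Per_q\sum_{(f,W)}\df(f,W)+o(1)=-\df(S^0_P,P^0)+o(1)
$$
in $Y^k$ as $N\to\infty$.

Let $\cE S^0_R$ be a small positive multiple of the field in Lemma~\ref{L:coordinates}(ii) with $n=Q$, with the component $\Per_1b_0=\cE\Per_1\Box b_0$ appended. Put $S^0=(S^0_P,S^0_Z,S^0_R)$ and $v^0=\cE S^0$. Taking $N$ large and the multiple small, we obtain
\begin{equation}\label{E:smalldefect}
\|\df(S^0,v^0)\|_{Y^k}\leq\frac\eta{2C_0}.
\end{equation}
This fixes $m$, as well as a compact $K_*\subset\Omega_0$ with $\supp S^0\subseteq\bigcup_ng^{Qn}K_*$.

\smallskip\noindent\emph{Step 3: Removing the defect.} We work on $\Omega$. Given a force $\tau$ on the block $P$ and an $\R^m$-valued force $h$, set
$$
v=v^0+\cE(\chi\tau+\eps h),\qquad e=\df(S^0,v),\qquad\Phi(\tau,h)=\bigl(\Gamma(e,P),\,\cN(v)\bigr),
$$
where $P$ is the first block of $v$. Let $C_1$ bound $\|\cN(v)\|_{Y^k}$ for $\|v-v^0\|_{X^k}\leq1$, and consider the set where $\|\tau\|_{Y^k}\leq\eta$ and $\|h\|_{Y^k}\leq C_1$. For small $\eps$, on this set we have $\|v-v^0\|_{X^k}\leq2C_0\eta$ and, by \eqref{E:feedback} and \eqref{E:smalldefect},
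$$
\|e\|_{Y^k}\leq\frac\eta{2C_0}+C_0\Lambda^{-q}\eta+O(\eps)\leq\frac\eta{C_0}.
$$
Thus $\Phi$ maps the set into itself, by \eqref{E:Gamma}.

The derivative in $\tau$ of the first component of $\Phi$ has norm at most $C_0^2\Lambda^{-q}+C_0\eta\leq\frac14$. That of the second component is $O(1)$. Both derivatives in $h$ are $O(\eps)$. Hence $\|D\Phi\|\leq\frac12$ with respect to the norm $\|\tau\|_{Y^k}+\sqrt\eps\|h\|_{Y^k}$. The iterates $\Upsilon_i=\Phi^i(0,0)$ therefore converge to a fixed point $(\tau,h)$, which is $Q$-periodic.

Put $S=S^0+\chi\tau$. Then $v=\cE(S+\eps\cN(v))$, and \eqref{E:cancel} gives $\df(S,v)=e-e=0$. Moreover, $\supp\tau\subseteq\supp e\subseteq\supp S^0$.

\smallskip\noindent\emph{Step 4: Smoothness.} The map $\Gamma$ costs the one derivative that $\cE$ gains, so we differentiate the iteration. Each $\Upsilon_i$ lies in every $Y^l$.

Fix $c>0$ and let $\Omega_c=\Omega\cap\{V<-c\}$. Let $\|\cdot\|_c$ be the quotient, under restriction to $\Omega_c$, of the norm used in Step 3. The set $\Omega_c$ is a past set, and $\Phi$ is composed of $\cE$ and local operations. Hence $\|D\Phi\|\leq\frac12$ with respect to $\|\cdot\|_c$ too.

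The set $\Omega_c$ meets $g^nD$ only for $n$ bounded above. Each coordinate derivative $\partial$ obeys $\cT^{-n}\partial\,\cT^n=\sigma^n\partial$ for some $\sigma>1$. Therefore all derivatives of the fixed functions appearing in $\Phi$ obey, on $\Omega_c$, bounds of the same type as the functions themselves. Also, $\cE$ commutes with $\partial$ on $\Omega_c$. Indeed, truncating the sum that defines $\cE$ to $n\geq n_0$ produces a commutator that tends to zero as $n_0\to-\infty$, by \eqref{E:offdiag}.

It follows that $\partial^\alpha\Upsilon_{i+1}$ equals $D\Phi(\Upsilon_i)\partial^\alpha\Upsilon_i$ plus terms controlled by $\|\partial^{\alpha'}\Upsilon_i\|_c$ with $|\alpha'|<|\alpha|$. By induction on $|\alpha|$,
$$
\|\partial^\alpha\Upsilon_{i+1}\|_c\leq\tfrac12\|\partial^\alpha\Upsilon_i\|_c+C_{\alpha,c,\eps},
$$
so these norms are bounded in $i$. Thus $\tau$ is smooth on $\Omega_0$. In view of its support and periodicity, $S$ belongs to every $Y^l$. The equation $v=\cE(S+\eps\cN(v))$ now gives $v\in X^l$ for all $l$, by induction.

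\smallskip\noindent\emph{Step 5: Extension to $\cH$.} Extend $S$ by zero. As $K_*$ is a fixed compact subset of $\Omega$, the norm $\|S\|_{Y^+}$ is bounded uniformly in $\eps$. For small $\eps$, Proposition~\ref{P:linear} and the contraction principle give a $Q$-periodic solution of $v=\cE(S+\eps\cN(v))$ with $\|v-\cE S\|_{X^+}\lesssim\eps$. By uniqueness for the same contraction in $X^k$, it extends the solution on $\Omega$. Its last block converges to $\cE S^0_R$ as $\eps\to0$.
\end{proof}

\section{The force comes from a potential}\label{S:potential}

In this section we write $S$ as a gradient, following \cite[\S3]{Tao}.

\begin{proposition}[Construction of the potential]\label{P:potential}
For small $\eps$, the field $v$ of Proposition~\ref{P:self} obeys $|v|\sim\varrho$ on $\cH$. Moreover, for every $\delta>0$ there is $G\in C^\infty(\R^m\setminus\{0\})$, homogeneous of degree $p+2$, such that $|G(u)|\leq\delta|u|^{p+2}$ and
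\begin{equation}\label{E:G}
G(v)=0\qtq{and}\eps|V|^\kappa(\nabla G)(v)=S\quad\text{throughout }\cH.
\end{equation}
\end{proposition}

\begin{proof}
The last block of $v$ converges to $R$ in $X^+$, and $|R|\gtrsim\varrho$ by the compactness of $M_Q$. This gives the first claim. Thus $\Theta=v/|v|$ is a continuous map from $M_Q$ to $S^{m-1}$.

Let $O$ be an open neighbourhood of $K_*$ with compact closure in $\Omega_0$, and regard both as subsets of $M_Q$. The direction of the last block of $v$ converges to $R/|R|$ uniformly on $M_Q$, and in $C^1$ near $\overline O$. So for small $\eps$, the map $\Theta$ is an immersion near $\overline O$, and $\Theta(z)=\Theta(z')$ with $z\in\overline O$ implies $z=z'$. Indeed, a sequence of counterexamples with $\eps\to0$ would accumulate only on the diagonal, by Lemma~\ref{L:coordinates}(ii). This contradicts $C^1$ convergence to an immersion.

In particular, $\Theta(O)$ is an embedded submanifold of the sphere, and the compact sets $\Theta(K_*)$ and $\Theta(M_Q\setminus O)$ are disjoint.

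The vector field
$$
\mathbf n=\eps^{-1}|V|^{-\kappa}|v|^{-p-1}S
$$
descends to $M_Q$, is smooth, and is supported in $K_*$. Because $\df(S,v)=0$, it is tangent to the sphere and normal to $\Theta(O)$. Use normal coordinates $(z,\xi)\mapsto\exp_{\Theta(z)}\xi$ near $\Theta(K_*)$, and define
$$
G_0(\exp_{\Theta(z)}\xi)=\bigl[1-\chi_*(|\xi|/\delta')\bigr]\,\mathbf n(z)\cdot\xi.
$$
For small $\delta'$, this extends by zero to a smooth function on the sphere with $|G_0|\leq\delta$, whose support misses $\Theta(M_Q\setminus O)$. At every point of $\Theta(M_Q)$, it has value zero and gradient $\mathbf n$. We take $G(u)=|u|^{p+2}G_0(u/|u|)$.
\end{proof}

For $\rho>0$, define
\begin{equation}\label{E:Frho}
F_\rho(u)=\eps\bigl[\tfrac1{p+2}|u|^{p+2}+\chi_*(|u|/\rho)G(u)\bigr].
\end{equation}
If $\Box u=(\nabla F_\rho)(u)$ and $\sigma^2=\eps\rho^p$, then $\rho^{-1}u(t/\sigma,x/\sigma)$ solves \eqref{nlw} with a $\delta$-potential. It therefore suffices to prove both theorems for some $F_\rho$, starting at any convenient initial time.

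\section{The infinite-time blowup solution}\label{S:infinite}

In this section we work in Case I, with $\lambda$ so large that $\lambda^a\geq\mu^\gamma$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: Changes of variables.} Let $(\hat U,\hat V,\hat y)$ denote the null coordinates of a point $(t,x)$ in physical spacetime. The inversion
$$
(U,V,y)=\iota(\hat U,\hat V,\hat y)=\bigl(\hat U-\tfrac{|\hat y|^2}{\hat V},\ -\tfrac1{\hat V},\ \tfrac{\hat y}{\hat V}\bigr)
$$
maps $\{\hat V>0\}$ onto $\cH$ and pulls the metric back to $\hat V^{-2}$ times itself. Hence
$$
\hat u=\hat V^{-\nu}\,v\circ\iota\qtq{obeys}\Box\hat u=\hat V^{-\nu-2}(\Box v)\circ\iota.
$$
Since $\kappa=\nu p-2$, equations \eqref{E:self} and \eqref{E:G} become
\begin{equation}\label{E:uhat}
\Box\hat u=\eps|\hat u|^p\hat u+\hat S,\qquad\hat S:=\hat V^{-\nu-2}S\circ\iota=\eps(\nabla G)(\hat u),\qquad G(\hat u)=0.
\end{equation}
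Also, $\iota^{-1}g\iota$ is the map $\hat g(\hat U,\hat V,\hat y)=(\frac{\hat U}{\lambda^2\mu},\mu\hat V,\frac{\hat y}\lambda)$, and $\cT$ corresponds to $\hat u\mapsto\lambda^a\hat u\circ\hat g^{-1}$.

We will localize $\hat u$ on the Einstein cylinder $\R\times S^d$; cf.\ \cite{Christodoulou}. The Penrose map $(t,x)\mapsto(T,\mathsf X)$ is defined by $|T|<\pi$, $\omega>0$, and
\begin{equation}\label{E:Penrose}
(\sin T,\cos T,\mathsf X)=\omega\cdot\bigl(t,\ \tfrac{1+|x|^2-t^2}2,\ x,\ \tfrac{1-|x|^2+t^2}2\bigr).
\end{equation}
Then $\omega=\cos T+\mathsf X_{d+1}$ is smooth on the cylinder, and physical spacetime is the region $\{|T|<\pi,\ \omega>0\}$. If $u=\omega^\nu\psi$, then
$$
\Box u-\eps|u|^pu=\omega^{\nu+2}\bigl[\Box_c\psi-\eps\cN_c(\psi)\bigr],
$$
where $\Box_c=-\partial_T^2+\Delta_{S^d}-\nu^2$ and $\cN_c(\psi)=\omega^\kappa|\psi|^p\psi$.

Dividing the vector on the right of \eqref{E:Penrose} by $\hat V$ gives a nowhere vanishing polynomial in $(U,V,y)$. So $(U,V,y)$ extend across $\{V=0\}$ as conformal coordinates on the cylinder, in which $\omega$ is a smooth positive multiple of $-V$. The origin of these coordinates has $T=\frac\pi2$. Fix a small neighbourhood $O$ of it. On $O\cap\{V<0\}$, the functions $\hat\psi=\omega^{-\nu}\hat u$ and $S_c=\omega^{-\nu-2}\hat S$ equal $v$ and $S$ multiplied by positive factors that are smooth on $O$.

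\smallskip\noindent\emph{Step 2: Localization.} Choose $T_1<\frac\pi2$ close to $\frac\pi2$, and then a point $z_+$ slightly to the timelike future of the origin. By \eqref{E:geometry}, we can ensure that
$$
\cD=J^-(z_+)\cap\{T\geq T_1\}
$$
lies in $O$ and has its base in $\Omega_*$. The origin is an interior point of $\cD$. Take $\chi\in C_c^\infty(O)$ equal to one near $\cD$, with $\supp\chi\cap\{T=T_1\}\subset\Omega_*$. These choices do not depend on $\eps$. We will solve
\begin{equation}\label{E:cyl}
\Box_c\psi=\eps\cN_c(\psi)+\chi S_c
\end{equation}
in the physical region with $T\geq0$, so that $\psi=\hat\psi$ in $\cD$ and $\psi$ is bounded outside $\cD$.

The error $\mathcal R=\Box_c(\chi\hat\psi)-\eps\cN_c(\chi\hat\psi)-\chi S_c$ vanishes near $\cD$. As $v$ is bounded in $X^+$, we can extend $\mathcal R$ to an $H^{s-1}$ function on the cylinder that vanishes on $\cD$. We can also choose $\psi_1\in H^s$ on the cylinder that agrees with $\chi\hat\psi$ at physical points outside $\cD$. Both norms are bounded uniformly in $\eps$. For small $\eps$, the energy method gives a solution $w\in C([T_1,\pi];H^{s-1}(S^d))$ to
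$$
\Box_cw=\eps\bigl[\cN_c(\psi_1+w)-\cN_c(\psi_1)\bigr]-\mathcal R,\qquad w=w_T=0\text{ at }T=T_1.
$$
By finite speed of propagation, $w=0$ on $\cD$. Thus $\psi=\chi\hat\psi+w$ solves \eqref{E:cyl} at physical points with $T\geq T_1$.

Since $v\in X^l$ for all $l$, the Cauchy data of $\psi$ at $T=T_1$ are smooth up to $\{\omega=0\}$. The force $\chi S_c$ is smooth in the physical region. So $\psi$ is smooth there, by persistence of regularity in backward cones.

Now extend these Cauchy data smoothly to $S^d$, with uniformly bounded $H^{s-1}\times H^{s-2}$ norm \cite{Seeley}. For $T\leq T_1$, the force $\chi S_c$ is smooth and supported in a compact subset of the physical region. Hence for small $\eps$, we can solve \eqref{E:cyl} backward in time and obtain a smooth solution on $[0,T_1]\times S^d$.

Set $u=\omega^\nu\psi$. This is smooth on $[0,\infty)\times\R^d$ and obeys
$$
\Box u=\eps|u|^pu+\chi\hat S.
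$$
When $t$ stays bounded and $|x|\to\infty$, we have $T\to0$. In this region $\omega$ is a symbol of order $-2$, and $\psi$ is a smooth function of $(t,x)/(|x|^2-t^2)$. This proves \eqref{E:decay}.

\smallskip\noindent\emph{Step 3: The equation.} Outside $\cD$ we have $|u|\lesssim\omega^\nu\leq t^{-\nu}$. Each set $\iota^{-1}(g^{Qn}K_*)$ is compact in physical spacetime, and $|\hat u|\gtrsim\lambda^{aQn}$ on it. Only those with $n$ bounded below meet $\supp\chi$, and all but finitely many of these lie in $\cD$. Hence there is $t_0$ such that, for $t\geq t_0$,
\begin{itemize}
\item outside $\cD$, we have $|u|<\frac12$ and $\chi\hat S=0$;
\item inside $\cD$, we have $u=\hat u$, and $|u|>1$ wherever $\hat S\neq0$.
\end{itemize}
Together with \eqref{E:uhat}, this shows that $\Box u=(\nabla F_1)(u)$ for $t\geq t_0$, with $F_1$ as in \eqref{E:Frho}.

\smallskip\noindent\emph{Step 4: Growth.} It remains to specify $b_0$ in Proposition~\ref{P:self}. Let
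$$
\mathcal B=\{-2\leq\hat U\leq-1,\ 1\leq\hat V\leq3\mu,\ |\hat y|\leq1\}.
$$
Take $\hat b\in C_c^\infty(\{-3<\hat U<-\frac12,\ \hat V>0\})$ equal to $e^{\hat U}$ on $\mathcal B$, and put $b_0=(\hat V^\nu\hat b)\circ\iota^{-1}\in C_c^\infty(\Omega_0)$. The sets $\hat g^n\supp\hat b$ are disjoint. So for some $c_0>0$ independent of $\eps$, one component $u_\star$ of $u$ obeys
\begin{equation}\label{E:marker}
u_\star\circ\hat g^n=\lambda^{an}\bigl(c_0e^{\hat U}+o(1)\bigr)\quad\text{on }\mathcal B
\end{equation}
for all large $n$. Here $o(1)$ tends to zero with $\eps$, uniformly in $n$. Since $\det\hat g=\lambda^{-d-1}$, each set $\hat g^n\mathcal B$ contributes at least a fixed amount to $\iint|u|^{(d+1)p/2}$. This integral therefore diverges.

Let $\mu^n\leq t<\mu^{n+1}$. Then $\hat g^n\mathcal B$ contains all points at time $t$ with
$$
-2\leq(\lambda^2\mu)^n(t-x_d)\leq-1\qtq{and}|\hat y|\leq\lambda^{-n}.
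$$
In particular, $\|u(t)\|_{L^\infty_x}\gtrsim\lambda^{an}\gtrsim t^\gamma$.

Let $\Delta_h$ be the finite difference in $x_d$ with step $h=\frac1{2d}(\lambda^2\mu)^{-n}$. For small $\eps$, \eqref{E:marker} gives $|\Delta_h^du_\star(t)|\gtrsim\lambda^{an}$ on a set of measure $\gtrsim h\lambda^{-(d-1)n}$. As $0\leq s_c\leq d$, Plancherel's theorem yields
$$
\|u(t)\|_{\dot H^{s_c}_x}\gtrsim h^{-s_c}\|\Delta_h^du_\star(t)\|_{L^2_x}\gtrsim h^{\frac12-s_c}\lambda^{(a-\nu)n}\gtrsim\lambda^{(s_c-\frac12)n}\gtrsim t^\gamma,
$$
where we used $s_c-\frac12>1\geq a$. This proves \eqref{E:growth} and completes the proof.
\end{proof}

\section{The finite-time blowup solution}\label{S:finite}

In this last section we work in Case II, where $v$ already lives in physical spacetime.

\begin{proof}[Proof of Theorem~\ref{T:ESS}]
The hypothesis $r<2p-2$ says that $ar<4-2a$. So we may choose $0<b<1-2a$ with $ar<3+b$.

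Note that $B\cap\{t<0\}\subset\cH$, and that $g^nK_*\subset\{t<0\}$ for large $n$. Let $O\subset B$ be a neighbourhood of the origin that meets $g^nK_*$ only for such $n$. As in the previous section, choose $t_1<0$ and $z_+$ in the timelike future of the origin so that $\cD=J^-(z_+)\cap\{t\geq t_1\}$ lies in $O$ and has its base in $\Omega_*$. Take $\chi\in C_c^\infty(O)$ equal to one near $\cD$, with $\supp\chi\cap\{t=t_1\}\subset\Omega_*$.

The Cauchy data of $\chi v$ at time $t_1$ are smooth and compactly supported. Let $u_{\rm lin}$ be their free evolution. On $[t_1,0)\times\R^3$ we have $|u_{\rm lin}|\lesssim\varrho$ and $|\chi S|\lesssim\varrho^{p+1}$, uniformly in $\eps$. By \eqref{E:pointwise}, for small $\eps$ the equation
$$
u=u_{\rm lin}+E\bigl(1_{[t_1,0)}(t)\,[\chi S+\eps|u|^pu]\bigr)
$$
can be solved on this slab by contraction in the norm $\sup|u|/\varrho$. The solution is locally bounded, hence smooth, and its support is bounded. By uniqueness in cones, $u=v$ in $\cD\cap\{t<0\}$.

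Outside $\cD$, the weight $\varrho$ is bounded, so we may fix $\rho$ with $|u|<\rho/2$ there. Only finitely many of the compact sets $g^{Qn}K_*$ meet $\supp\chi\setminus\cD$, and $|v|\gtrsim\Lambda^{Qn}$ on $g^{Qn}K_*$. So for $t_0<0$ close to zero and $t_0\leq t<0$, the force $\chi S$ vanishes outside $\cD$, and $|u|>\rho$ on its support. By \eqref{E:G}, we have $\Box u=(\nabla F_\rho)(u)$ on $[t_0,0)\times\R^3$.

Since $|u(t,0)|\sim\varrho(t,0)\to\infty$ as $t\to0$, the solution blows up. On the other hand, every time slice meets $g^nB$ in a set of measure $\lesssim\theta^{2n}(\lambda^2\mu)^{-n}=\theta^{(3+b)n}$. Therefore
$$
\sup_{t_0\leq t<0}\int_{\R^3}|u(t,x)|^r\,dx\lesssim1+\sum_{n\geq0}\theta^{(3+b-ar)n}<\infty.\qedhere
$$
\end{proof}

\end{document}
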